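# The pentagon equation and factorizations of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the birational solutions of the pentagon equation in every dimension and characteristic, with no nondegeneracy hypothesis. They all come from algebraic groups with an open factorization. On arbitrary sets, we characterize the solutions that come from exact factorizations of groups and classify all solutions of finite order. We then classify, in any dimension, the Hopf algebras with a set-theoretic basis and the real or complex Hopf algebras with a positive basis. This proves a conjecture of Colazzo and Janssens and extends the theorem of Lu, Yan and Zhu to infinite dimension, where new examples appear.

## 1. Introduction

A *solution* on a nonempty set $S$ is a bijection $s$ of $S\times S$ such that

$$s_{23}s_{13}s_{12}=s_{12}s_{23}.\tag{1}$$

A *birational solution* on an irreducible variety $V$ is a birational self-map of $V\times V$ satisfying (1). We write $s(x,y)=(xy,\theta_xy)$. The product $xy$ is associative.

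For a Hopf algebra $H$, the map $\Phi_H(h\otimes h')=h_{(1)}\otimes h_{(2)}h'$ is bijective and its inverse satisfies (1). A basis of $H$ is *set-theoretic* if $\Phi_H$ permutes the corresponding basis of $H\otimes H$. It is *positive* if all structure constants, including those of the antipode, are nonnegative.

### Previous results

- **Measurable solutions.** Baaj and Skandalis [BS] showed that a measurable solution comes from a matched pair of locally compact groups, provided that $(x,y)\mapsto(xy,y)$ and $(x,y)\mapsto(x,\theta_xy)$ are also measure class isomorphisms. The final form is [BSV, Proposition 5.1].
- **Birational solutions.** Many examples are known [KS, KR, Ka]. The only classification we know of is that of Evripidou, Kassotakis and Tongas [EKT]. It treats $V=\mathbb P^1$ and assumes that the same two maps are birational ("quadrirationality").
- **Solutions on sets.** Involutive solutions were classified by Colazzo, Jespers and Kubat [CJK], and finite solutions by Colazzo, Okniński and Van Antwerpen [COV]. For $s$ of finite order, [CJK] shows that the semigroup $S$ is simple.
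- **Hopf algebras.** Lu, Yan and Zhu [LYZ] classified the finite-dimensional complex Hopf algebras with a positive basis. Colazzo and Janssens [CJ] studied set-theoretic bases of finite-dimensional Hopf algebras and of group algebras. They conjectured that, in characteristic zero, every Hopf algebra with a set-theoretic basis has a positive basis [CJ, Conjecture 5.6]. They also expected every solution to come from a multiplier Hopf algebra.

### The construction

The following construction is essentially that of [BS]. Let $A,B$ be subgroups of a group $G$ with $A\cap B=1$. Write $g\in AB$ as $g=a(g)b(g)$, with $a(g)\in A$ and $b(g)\in B$. Let $V$ carry commuting actions of $B$ on the left and $A$ on the right. Let $f:V\to G$ take values in $AB$ and satisfy $f(\beta x\alpha)=\beta f(x)\alpha$. Put $a(x)=a(f(x))$ and $b(x)=b(f(x))$, and define

$$s\bigl(x,\;b(x)u\bigr)=\bigl(x\,a(u),\;u\bigr).\tag{2}$$

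A solution on a set is *standard* if it is isomorphic to (2) with $G=AB$, $V=G\times X$ and $f$ the projection. Here $X$ is a nonempty set on which the groups act trivially.

An *algebraic datum* consists of:

- a connected algebraic group $G$, not necessarily affine;
- closed connected subgroups $A,B$ for which multiplication $A\times B\to G$ is an open immersion;
- an irreducible variety $V$ with commuting regular actions as above;
- an equivariant morphism $f:V\to G$ whose image meets $AB$.

For such a datum, (2) defines a birational map. For example, $V$ can be any double coset $BgA$ that meets $AB$.

### New results

**Theorem A.** *Over an algebraically closed field, every algebraic datum defines a birational solution, and every birational solution is birationally conjugate to one of these. The datum is unique up to an isomorphism of $(G,A,B)$ and an equivariant birational map of $V$ compatible with $f$. In particular, every birational solution is quadrirational.*

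**Theorem B.** *For a solution $s$ on any set $S$, and any field $k$, the following are equivalent.*

- (a) *$s$ is standard.*
- (b) *$y\in Sxy$ for all $x,y\in S$.*
- (c) *$x\in xyS$ for all $x,y\in S$, and $S$ has an idempotent.*
- (d) *The linearization of $s^{-1}$ is isomorphic to $\Phi_H\otimes\mathrm{id}$ on $H\otimes W$, for some multiplier Hopf $k$-algebra $H$ and vector space $W$.*

*Moreover:*

1. *For $n\ge1$, $s^n=\mathrm{id}$ if and only if $s$ is standard and $G$ has exponent dividing $n$.*
2. *$s_{12}s_{13}=s_{13}s_{12}$ if and only if $s$ is standard with $A$ abelian and normal in $G$.*
3. *The linearization of $s^{-1}$ comes from a Hopf module over a Hopf algebra if and only if $s$ is standard with $A$ finite.*

Part 1 contains the classifications of [CJK] and [COV]. In the terminology of [CJ], part 2 classifies all cocommutative solutions and part 3 classifies all reachable ones.

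To state the last theorem, let $G=AB$ with $A\cap B=1$ and $A$ finite. Write $\beta\alpha=(\beta\triangleright\alpha)(\beta\triangleleft\alpha)$ with factors in $A$ and $B$. The bicrossed product $H(G,A,B)$ of [Ta] has basis $v_{\beta\alpha}=v_{\beta,\alpha}$, with

$$v_{\beta,\alpha'}v_{\beta',\alpha}=\delta_{\alpha',\beta'\triangleright\alpha}\,v_{\beta\beta',\alpha},\qquad
\Delta v_{\beta,\alpha}=\sum_{\alpha_1\alpha_2=\alpha}v_{\beta,\alpha_1}\otimes v_{\beta\triangleleft\alpha_1,\alpha_2}.\tag{3}$$

Its unit is $\sum_\alpha v_{1,\alpha}$, its counit is $\varepsilon(v_{\beta,\alpha})=\delta_{\alpha,1}$, and its antipode is $v_g\mapsto v_{g^{-1}}$. For a normalized 2-cocycle $\omega:B\times B\to\mathbb R_{>0}$, define $H_\omega(G,A,B)$ by multiplying the product in (3) by

$$\sigma_\alpha(\beta,\beta')=\frac{\omega(\beta,\beta')}{\omega\bigl(\beta\triangleleft(\beta'\triangleright\alpha),\ \beta'\triangleleft\alpha\bigr)}.\tag{4}$$

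**Theorem C.** *Consider Hopf algebras of arbitrary dimension.*

1. *Over any field, the Hopf algebras with a set-theoretic basis are exactly the $H(G,A,B)$ with $A$ finite. Every set-theoretic basis is a common scalar multiple of the basis $(v_g)$ of such a presentation. Hence the Colazzo–Janssens conjecture holds.*
2. *Over $\mathbb R$ or $\mathbb C$, the Hopf algebras with a positive basis are exactly the $H_\omega(G,A,B)$ with $A$ finite. Every positive basis is a positive rescaling of the basis $(v_g)$ of such a presentation.*

In all three theorems, the main work is to prove the nondegeneracy that [BS] assumes. It fails for general solutions on infinite sets (Section 6), and we do not classify the nonstandard solutions there.

## 2. Identities and reconstruction

Write $s^{-1}(z,u)=(\psi_uz,\;u\circ z)$. The *dual* map $(u,z)\mapsto(u\circ z,\psi_uz)$ is again a solution. Duality exchanges the two products and exchanges $\theta$ with $\psi$.

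Equation (1) says that $xy$ is associative and that

$$s(\theta_xy,\ \theta_{xy}z)=(\theta_x(yz),\ \theta_yz).\tag{5}$$

Read off the coordinates of (5), and of (5) with $s^{-1}$ applied to both sides. Together with duality this gives

$$\theta_x(yz)=\theta_x(y)\,\theta_{xy}(z),\qquad \theta_{xy}z=\theta_y(z)\circ\theta_x(yz),\tag{6}$$

$$\theta_{u\circ z}=\theta_u\theta_z,\qquad\psi_{xy}=\psi_x\psi_y,\qquad\theta_x\psi_u=\psi_u\theta_x.\tag{7}$$

For birational solutions, these identities hold at independent generic points.

**Lemma 2.1.** *Formula (2) defines a solution. If $s(x,y)=(z,u)$, so that $y=b(x)u$ and $z=x\,a(u)$, then*

$$a(z)=a(x)a(y),\qquad b(y)=b(z)b(u),\tag{8}$$

$$a(y)b(z)=b(x)a(u).\tag{9}$$

*With $\gamma=a(y)b(x)^{-1}$ and $\gamma'=b(x)^{-1}a(y)$, we have for $n\ge1$*

$$s^n(x,y)=\bigl(x\,a(\gamma'^{\,n}),\ b(\gamma^n)\,y\bigr).\tag{10}$$

*The same holds generically for an algebraic datum.*

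*Proof.* The map $s$ is the composite of the invertible maps $(x,y)\mapsto(x,b(x)^{-1}y)$ and $(x,u)\mapsto(x\,a(u),u)$. Comparing factors in
$$f(z)b(u)=f(x)f(u)=a(x)f(y)$$
gives (8). Then $f(y)=b(x)f(u)$ gives (9).

Write a triple as $(x,y,b(y)w)$ and put $w'=b(u)w$. By (8), $b(y)w=b(z)w'$. So the left side of (1) sends the triple to $(z\,a(w'),\,u\,a(w),\,w)$. The right side sends it to $(x\,a(u\,a(w)),\,u\,a(w),\,w)$. These agree by (8), applied to $s(u,w')=(u\,a(w),w)$.

Let $(x_i,y_i)=s^i(x,y)$, $\alpha_i=a(y_i)$ and $\beta_i=b(x_i)^{-1}$. Then $x_{i+1}=x_i\alpha_{i+1}$ and $y_{i+1}=\beta_iy_i$. Equation (9) reads $\beta_i\alpha_i=\alpha_{i+1}\beta_{i+1}$, which is the recursion of Rutishauser's LR algorithm. By induction on $n$,
$$(\alpha_i\beta_i)^n=\alpha_i\cdots\alpha_{i+n-1}\,\beta_{i+n-1}\cdots\beta_i.$$
The cases $i=0$ and $i=1$ give (10). ∎

**Lemma 2.2.** *If $A=\{\psi_x:x\in S\}$ and $B=\{\theta_x:x\in S\}$ are groups of permutations of $S$, then $s$ is standard.*

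*Proof.* Put $a(u)=\psi_u$, $b(x)=\theta_x^{-1}$, $x\alpha=\alpha^{-1}(x)$ and $\beta u=\beta(u)$. Then (2) holds. By (7), the actions commute and (8) holds. Rewrite (8) as

$$a(b(x)u)=a(x)^{-1}a(x\,a(u)),\qquad b(b(x)u)\,b(u)^{-1}=b(x\,a(u)).\tag{11}$$

In each equation, the left side depends on $x$ only through $b(x)$, and the right side depends on $u$ only through $a(u)$. So the two values are functions of $(b(x),a(u))$. Call them $b(x)\triangleright a(u)$ and $b(x)\triangleleft a(u)$. The map $F=(a,b):S\to A\times B$ then satisfies

$$F(\beta u)=\bigl(\beta\triangleright a(u),\ (\beta\triangleleft a(u))\,b(u)\bigr),\qquad
F(x\alpha)=\bigl(a(x)(b(x)\triangleright\alpha),\ b(x)\triangleleft\alpha\bigr).\tag{12}$$

Computing $F(\beta\beta'u)$ and $F(x\alpha\alpha')$ in two ways gives

$$\begin{aligned}
(\beta\beta')\triangleright\alpha&=\beta\triangleright(\beta'\triangleright\alpha),&
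(\beta\beta')\triangleleft\alpha&=(\beta\triangleleft(\beta'\triangleright\alpha))(\beta'\triangleleft\alpha),\\
\beta\triangleleft(\alpha\alpha')&=(\beta\triangleleft\alpha)\triangleleft\alpha',&
\beta\triangleright(\alpha\alpha')&=(\beta\triangleright\alpha)((\beta\triangleleft\alpha)\triangleright\alpha').
\end{aligned}\tag{13}$$

These are the matched pair axioms. The unit axioms follow from (12) with $\beta=1$ and $\alpha=1$. Thus

$$(\alpha,\beta)(\alpha',\beta')=\bigl(\alpha(\beta\triangleright\alpha'),\ (\beta\triangleleft\alpha')\beta'\bigr)\tag{14}$$

makes $A\times B$ a group $G=AB$, and (12) says that $F$ is equivariant. Since $B\times A$ acts simply transitively on $G=BA$, the map $(\beta\alpha,\xi)\mapsto\beta\xi\alpha$ identifies $G\times F^{-1}(1)$ with $S$. ∎

## 3. Birational solutions

Let $k$ be algebraically closed. Points have coordinates in an algebraically closed extension $\Omega$ of infinite transcendence degree. A tuple is *generic* if its entries are independent generic points over $k$.

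### 3.1. Automatic nondegeneracy

The first lemma is a case of Morley's theorem on indiscernible sequences [Mo]. We give a direct proof.

**Lemma 3.1.** *Let $r_0,r_1,\ldots\in\Omega^m$. Suppose that the ideal $I_n$ of polynomials over $k$ vanishing at $(r_{i_1},\dots,r_{i_n})$ is the same for all $i_1<\dots<i_n$. Then $I_n$ is invariant under permutations of the $n$ arguments.*

*Proof.* Otherwise some $P\in I_n$ leaves $I_n$ when two adjacent arguments are exchanged. Fix the other arguments at terms of the sequence, in increasing order, leaving a gap of $2M$ consecutive terms $t_1,\dots,t_{2M}$ for these two. The resulting polynomial $Q$ satisfies $Q(t_i,t_j)=0$ for $i<j$ and $Q(t_i,t_j)\ne0$ for $i>j$.

The $M\times M$ matrix $(Q(t_{2i},t_{2j-1}))$ is therefore triangular with nonzero diagonal. But its rank is at most the number of monomials of $P$. This is impossible for large $M$. ∎

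**Proposition 3.2.** *For a birational solution and a generic point $x$, the maps $\theta_x$ and $\psi_x$ are birational.*

*Proof.* We may take $V$ affine, of dimension $d$. Choose independent generic points $c,p_1,q_1,p_2,q_2,\ldots$ and put
$$c_{ij}=\theta_{p_i}\cdots\theta_{p_1}\psi_{q_j}\cdots\psi_{q_1}(c)\qquad(i,j\ge0).$$
The coordinates of $s^{\pm1}$ are dominant maps $V^2\dashrightarrow V$. So, inductively, each $c_{ij}$ is defined and is a generic point of $V$. By (7),
$$c_{i+1,j}=\theta_{p_{i+1}}c_{ij},\qquad c_{i,j+1}=\psi_{q_{j+1}}c_{ij}.$$

Deleting row $i\ge1$ amounts to replacing the two parameters $p_i,p_{i+1}$ by $p_{i+1}\circ p_i$. Deleting row $0$ amounts to replacing $c$ by $\theta_{p_1}c$ and dropping $p_1$. In both cases the new parameters are again independent and generic, so the new array satisfies the same polynomial relations. The same holds for columns. By Lemma 3.1, the ideal of relations of the block $(c_{ij})_{0\le i,j<N}$ is invariant under all permutations of rows and of columns.

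This block has $N^2$ entries and transcendence degree at most $(2N-1)d$. For $N>2d$, some entry must therefore be algebraic over the others. By symmetry, $c=c_{00}$ is algebraic over the others.

Write $p=p_1$ and $q=q_1$. The other entries are rational in $\theta_pc$, $\psi_qc$ and the $p_i,q_j$. The parameters $p_2,q_2,\ldots$ are independent of $(c,p,q)$, so $c$ is algebraic over
$$K=k(p,\,q,\,\theta_pc,\,\psi_qc).$$
Thus $K$ has transcendence degree $3d$.

Write $(c,q)=s(y,z)$, so that $(p,y,z)$ is generic. By (5),
$$K=k(p,\,y,\,\theta_p(yz),\,\theta_yz)\subseteq k(p,\,y,\,\theta_{py}z).$$
Hence $\theta_{py}z$ is generic over $k(p,y)$. Since $py$ is generic, $\theta_x$ is dominant for generic $x$.

Let $\delta$ be its degree. If $(u,z)$ is generic, then so is $u\circ z$, and $\theta_{u\circ z}=\theta_u\theta_z$ gives $\delta=\delta^2$. So $\delta=1$. The statement for $\psi_x$ is dual. ∎

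### 3.2. Proof of Theorem A

We use two theorems of Weil [We].

- **Group chunk theorem.** Suppose that a rational multiplication on an irreducible variety is generically associative, and that $(g,h)\mapsto(g,gh)$ and $(g,h)\mapsto(gh,h)$ are birational. Then it is birationally the law of a connected algebraic group, unique up to a unique compatible isomorphism.
- **Regularization.** A rational action of a connected algebraic group becomes regular on a suitable birational model.

Lemma 2.1 shows that algebraic data give solutions. Conversely, let $s$ be a birational solution.

**Step 1: the groups $A$ and $B$.** For generic $u$, let $K_u\subseteq k(u)$ be the smallest field containing $k$ over which the graph of $\psi_u$ is defined. Choose a dominant rational map $a:V\dashrightarrow A$ to a variety $A$ such that $K_u=k(a(u))$.

By Proposition 3.2 and $\psi_{xy}=\psi_x\psi_y$, each of $K_x,K_y,K_{xy}$ lies in the compositum of the other two. Therefore $a(x)a(y):=a(xy)$ defines a rational multiplication on $A$ that satisfies the hypotheses of the group chunk theorem. We may thus take $A$ to be a connected algebraic group. It acts rationally on the right of $V$ by $x\,a(u)=\psi_u^{-1}x$.

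Dually, we obtain a connected algebraic group $B$, a dominant map $b:V\dashrightarrow B$ with $b(u\circ z)=b(z)b(u)$, and a rational left action $b(x)u=\theta_x^{-1}u$. The actions commute by (7). After regularizing the action of $B\times A$, we may assume that both are regular. Equations (2), (8) and (11) hold generically.

**Step 2: the group $G$.** For generic $(x,u)$, the fields $k(x)$ and $k(u)$ are linearly disjoint over $k$. Hence
$$k(b(x),u)\cap k(x,a(u))=k(b(x),a(u)).$$
So (11) defines rational maps $\triangleright:B\times A\dashrightarrow A$ and $\triangleleft:B\times A\dashrightarrow B$. As in Lemma 2.2, (12) and (13) hold at generic tuples.

Applying (12) to the generic pairs $(\beta^{-1},\beta u)$ and $(x\alpha,\alpha^{-1})$ gives
$$\beta^{-1}\triangleright(\beta\triangleright\alpha)=\alpha,\qquad(\beta\triangleleft\alpha)\triangleleft\alpha^{-1}=\beta.$$
Thus either factor in (14) is a rational function of the other factor and the product.

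Associativity of (14), for three generic factors $(\alpha_i,\beta_i)$, follows from (13) at the triples $(\beta_1\triangleleft\alpha_2,\beta_2,\alpha_3)$ and $(\beta_1,\alpha_2,\beta_2\triangleright\alpha_3)$. Both triples are generic. The group chunk theorem now gives a connected algebraic group $G$ and a birational map $\iota:A\times B\dashrightarrow G$ carrying (14) to the group law.

**Step 3: the factorization and the map $f$.** For $\alpha_0\in A$, the map $L(\alpha,\beta)=(\alpha_0\alpha,\beta)$ satisfies $L(gh)=L(g)h$ generically. Under $\iota$ it is therefore left translation by some $i(\alpha_0)\in G$. The map $i$ is a homomorphism. It is a morphism because
$$i(\alpha_0)=\iota(\alpha_0\alpha,\beta)\,\iota(\alpha,\beta)^{-1}$$
wherever the right side is defined.

Likewise, $(\alpha,\beta)\mapsto(\alpha,\beta\beta_0)$ is right translation by $j(\beta_0)$, for a homomorphism of algebraic groups $j:B\to G$. Consequently $\iota(\alpha,\beta)=i(\alpha)\,g_0\,j(\beta)$ for a constant $g_0\in G$.

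Multiplicativity of $\iota$ says that, for generic $(\beta,\alpha)$,
$$g_0\,j(\beta)\,i(\alpha)\,g_0=i(\beta\triangleright\alpha)\,g_0\,j(\beta\triangleleft\alpha).$$
Put $f(x)=\iota(a(x),b(x))$. Apply this relation to the generic pairs $(\beta,a(u))$ and $(b(x),\alpha)$, and use (12). We get
$$f(\beta u)=g_0\,j(\beta)f(u),\qquad f(x\alpha)=f(x)\,i(\alpha)\,g_0.$$
Computing $f(\beta\beta'u)$ in two ways gives $g_0=1$.

The birational morphism $\iota$ is equivariant for a transitive action on its source, so it is an open immersion. Thus $i$ and $j$ identify $A$ and $B$ with closed subgroups of $G$. The rational map $f$ is equivariant, so its domain of definition is invariant. Replacing $V$ by that domain gives an algebraic datum that defines $s$.

**Step 4: uniqueness and quadrirationality.** Take any datum and any $x$ with $f(x)\in AB$. The map $\alpha\mapsto f(x)\alpha B$ is an open immersion into $G/B$, so $a$ is dominant. Since $\alpha=f(x)^{-1}f(x\alpha)$, the field of definition of $\psi_u$ is $k(a(u))$. The analogous statements hold for $b$. Hence Steps 1–3 recover the datum from $s$.

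Finally, multiplication $B\times A\to G$ is also an open immersion. By (9), the pair $(z,y)$ determines $b(x)$ and $a(u)$ rationally, and hence determines $x=z\,a(u)^{-1}$. So $(x,y)\mapsto(xy,y)$ is birational. With Proposition 3.2, this is quadrirationality. ∎

As an illustration, we recover the list of [EKT] without its hypothesis and for all curves.

**Corollary 3.3.** *In characteristic zero, a birational solution on a curve is conjugate to one of the following:*

- *the identity;*
- *$(xy,\,y)$ or $(x,\,x^{-1}y)$ on $\mathbb G_a$, $\mathbb G_m$ or an elliptic curve;*
- *the five-term map $\left(xy,\ \dfrac{y-xy}{1-xy}\right)$.*

*Proof.* The groups $A$ and $B$ act freely on $V$, so they have dimension at most one. If both are trivial, $s$ is the identity. If exactly one is trivial, $f$ identifies $V$ with $G$, and we get the second family.

Otherwise $V$ is a single orbit of each group, and $f(V)=Bg=gA$. So $A$ and $B$ are distinct conjugate subgroups. The two-dimensional connected group $G$ is then noncommutative, hence a semidirect product $\mathbb G_a\rtimes\mathbb G_m$, and $A,B$ are maximal tori. Both contain the centre, so the centre is trivial.

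Thus $G$ is the affine group of the line, and we may take $A$ and $B$ to be the stabilizers of $0$ and $1$. Then $V=\{t\mapsto1+xt:x\ne0\}$, and (2) becomes $(x+y+xy,\ y(1+x)/x)$. In the coordinate $1/(1+x)$, this is the five-term map. ∎

## 4. Solutions on arbitrary sets

We prove the parts of Theorem B that do not involve Hopf algebras.

A semigroup is *completely simple* if it is simple and has a primitive idempotent. By Rees's theorem [CP], it is then of the form $I\times\Gamma\times\Lambda$, where $\Gamma$ is a group and
$$(i,g,\lambda)(j,h,\mu)=(i,\,g\,p_{\lambda j}\,h,\,\mu).$$
Such a semigroup satisfies both (b) and (c). If $|\Lambda|=1$, it is a *left group*. In a left group, idempotents are right identities and right multiplications are bijective.

Conversely, a semigroup that satisfies (b) and has an idempotent is completely simple. It is clearly simple. If $e,e'$ are idempotents with $ee'=e'e=e'$, then $e\in Se'e=Se'$, so $e=ee'=e'$. The mirror argument shows that (c) implies complete simplicity. Hence **(c) implies (b)**.

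**(a) implies (c).** In a standard solution, $x\mapsto(xA,a(x))$ is a bijection $S\to S/A\times A$. By (2) and (8), the product becomes $(o,\alpha)(o',\alpha')=(o,\alpha\alpha')$. So $S$ is a left group.

**(b) implies (a).** For any $y,z$, the map $x\mapsto\theta_xy$ is a bijection

$$\{x:xy=z\}\longrightarrow\{u:u\circ z=y\},\tag{15}$$

because both sets parametrize the equalities $s(x,y)=(z,u)$. Condition (b) says that the relation $z\in Sy$ is symmetric. By (15), the dual solution therefore satisfies (b) as well.

Fix $y$, and put
$$E=\{x:xy=y\},\qquad E'=\{u:u\circ y=y\}.$$
By (b), these are nonempty subsemigroups for the respective products. For $x,x'\in E$, (6) gives $\theta_{xx'}y=\theta_{x'}y\circ\theta_xy$. So (15) is an anti-isomorphism $E\to E'$.

Let $x\in E$. By (b), $x=wx^2$ for some $w$, and multiplying on the right by $y$ shows that $w\in E$. The same argument in $E'$, transported to $E$, gives $x=x^2w'$. Then $wx=xw'$ is idempotent. Thus $E$ and $E'$ contain idempotents, and both semigroup structures on $S$ are completely simple.

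In Rees coordinates with $y=(i,g,\lambda)$, we have
$$E=\{(i,p_{\mu i}^{-1},\mu):\mu\in\Lambda\}.$$
This semigroup satisfies $xx'=x'$. So does $E'$, and the anti-isomorphism forces $xx'=x$ in $E$. Hence $E$ and $E'$ are singletons, and both structures on $S$ are left groups.

Let $e$ satisfy $ee=e$. We claim that $\psi_e=\mathrm{id}$. Given $z$, put $x=\psi_ez$ and $y=e\circ z$, so that $xy=z$. Since $(S,\circ)$ satisfies (c), we have $e=y\circ z'$ for some $z'$. By (15), $y=\theta_{x'}e$ for some $x'$. As $x'e=x'$, (6) gives
$$y=\theta_{x'}(ee)=\theta_{x'}(e)\,\theta_{x'}(e)=y^2.$$
So $y$ is a right identity, and $z=x$. This proves the claim.

The homomorphism $x\mapsto\psi_x$ thus sends the left group $S$ onto a group of permutations. The same holds for $\theta$ by duality, and Lemma 2.2 applies. ∎

**Proof of part 1.** Suppose that $s^n=\mathrm{id}$. To show that $s$ is standard we may assume $n\ge2$. For an orbit $(x_i,y_i)=s^i(x_0,y_0)$ we have $x_0=x_0y_0\cdots y_{n-1}$. Hence $x\in xyS$ for all $x,y$. Dually,

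$$u\in u\circ z\circ S\qquad\text{for all }u,z.\tag{16}$$

To obtain (c), it remains to find an idempotent. Fix one orbit, and put $t=y_0\cdots y_{n-1}$ and $v=\theta_{x_0}t$.

First, $\theta_xt=v$ implies $xt=x$. Indeed, (5) and injectivity of $s$ show that, for fixed $y,z$, the element $\theta_x(yz)$ determines both $\theta_xy$ and $\theta_{xy}z$. Applying this repeatedly to $\theta_xt=\theta_{x_0}t$ gives
$$\theta_{xy_0\cdots y_{i-1}}y_i=\theta_{x_i}y_i=y_{i+1}\qquad(0\le i<n).$$
So $s^n(x,y_0)=(xt,y_n)$, and $xt=x$.

Now let $x$ be arbitrary, and put $r=\theta_xt$. Then $t=r\circ(xt)=v\circ(x_0t)$. By (16), $r\in t\circ S\subseteq v\circ S$. By (15), there is $w$ with
$$v=\theta_wr=\theta_{w\circ x}t.$$
The preceding paragraph gives $(w\circ x)t=w\circ x$. Multiplying on the left by $\psi_wx$ gives $xt=x$. In particular $t^2=t$, so $s$ is standard.

In a standard solution both actions are free, and each of $\gamma,\gamma'$ in (10) ranges over $G$. So $s^n=\mathrm{id}$ exactly when $a(g^n)=b(g^n)=1$ for all $g\in G$. ∎

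**Proof of part 2.** Compare third coordinates in $s_{12}s_{13}^{-1}=s_{13}^{-1}s_{12}$. This gives $u\circ x=u\circ(xy)$. Taking $u=\theta_xy$ yields $y\in S\circ x$. By (15), $x\in Sy$ for all $x,y$, so (b) holds.

The commutation relation is equivalent to the identities $xyz=xzy$ and $\theta_{xy}=\theta_x$. For a standard solution, the first says that $A$ is abelian. The second says that $b(g\alpha)=b(g)$ for all $g$ and $\alpha$, that is, $A$ is normal. ∎

## 5. Hopf algebras

We denote the antipode by $\kappa$ and do not assume that it is bijective.

A *Hopf module* $M$ is a left $H$-module with a right coaction $\rho$ such that $\rho(hm)=\Delta(h)\rho(m)$. It defines mutually inverse maps
$$\Phi(m\otimes m')=m_{(0)}\otimes m_{(1)}m',\qquad\Phi^{-1}(m\otimes m')=m_{(0)}\otimes\kappa(m_{(1)})m',$$
and $\Phi^{-1}$ satisfies (1) [Da].

Multiplier Hopf algebras are taken in the sense of [CJ, §4.1]. The product is nondegenerate, the two canonical maps are bijective, and multiplying $\Delta(h)$ on either side by $1\otimes p$ or $p\otimes1$ gives an element of $H\otimes H$. By [VD], there are a multiplicative counit and an antimultiplicative antipode, the latter with values in the multiplier algebra. The two formulas above remain valid for $M=H\otimes W$.

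### 5.1. End of the proof of Theorem B

Suppose that $M\neq0$ has a basis $(v_x)_{x\in S}$ in which $\Phi$ is *monomial*:
$$\Phi(v_z\otimes v_u)=c(z,u)\,v_x\otimes v_y,\qquad c(z,u)\ne0.$$
Then $s(x,y)=(z,u)$ defines a solution on $S$.

**Proposition 5.1.** *If $M$ is a Hopf module over a Hopf algebra, then $s$ is standard with $A$ finite. If $M=H\otimes W$ for a multiplier Hopf algebra $H$, then $s$ is standard.*

*Proof.* Let $D_z$ be the span of the $v_{\psi_uz}$ for $u\in S$. This is the smallest subspace with $\Phi(v_z\otimes M)\subseteq D_z\otimes M$. We shall prove

$$\Phi^{-1}(v_z\otimes M)\subseteq D_z\otimes M.\tag{17}$$

This implies that every $zy$ equals some $\psi_uz$, so $z=\psi_u(z)(u\circ z)\in zyS$. It then suffices to find an idempotent.

*Hopf modules.* We first show that the annihilator $J$ of $M$ is zero. For $h\in J$ and $m\in M$,
$$0=\rho(hm_{(0)})(1\otimes\kappa(m_{(1)}))=h_{(1)}m\otimes h_{(2)}.$$
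So $\Delta J\subseteq J\otimes H$, and $\varepsilon(h)1=h_{(1)}\kappa(h_{(2)})\in J$. Since $J\neq H$, we get $\varepsilon(J)=0$, and then $h=\varepsilon(h_{(1)})h_{(2)}=0$.

It follows that $\rho(v_z)\in D_z\otimes H$, which gives (17). The space $D_z$ is finite-dimensional, since $\rho(v_z)$ is a finite sum of tensors. Thus $zS$ is a finite semigroup and contains an idempotent. So $s$ is standard. The set $\{\psi_uz:u\in S\}=zA$ is finite, so $A$ is finite.

*Multiplier Hopf algebras.* Let $\phi\in M^*$ vanish on $D_z$. For $p\in H$, put
$$r=(\phi\otimes\mathrm{id})\bigl((1\otimes p)\rho(v_z)\bigr)\in H.$$
Then $rq=0$ for all $q\in H$, so $r=0$. Therefore
$$(\phi\otimes\mathrm{id})\,\Phi^{-1}(v_z\otimes\kappa(p)m')=\kappa(r)m'=0.$$
The elements $\kappa(p)m'$ span $M$, by the antipode axiom. This proves (17).

Let $\eta\in M^*$ be the tensor product of $\varepsilon$ with a nonzero functional on $W$. Then $(\mathrm{id}\otimes\eta)\Phi=\mathrm{id}\otimes\eta$, that is,

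$$c(z,u)\,\eta(v_y)\,v_x=\eta(v_u)\,v_z\qquad\text{whenever }s(x,y)=(z,u).\tag{18}$$

Choose $y$ with $\eta(v_y)\ne0$. Then $xy=x$ for all $x$, so $y$ is idempotent. ∎

Conversely, (3) gives
$$\Phi(v_g\otimes v_h)=v_{g'}\otimes v_{b(g')h},\qquad g'=g\,a(h)^{-1}.$$
This is the inverse of (2). So $H(G,A,B)\otimes kX$ realizes the standard solution when $A$ is finite. When $A$ is infinite, (3) defines the bicrossed product multiplier Hopf algebra [DVW], and the same calculation applies. This completes the proof of Theorem B. ∎

### 5.2. Proof of Theorem C

**Monomial bases.** Suppose that $\Phi_H$ is monomial in a basis of a Hopf algebra $H$. By Proposition 5.1, the basis is indexed by a standard solution $S=G\times X$ with $A$ finite. Write $1=\sum\lambda_uv_u$. The product is $(\varepsilon\otimes\mathrm{id})\Phi$, and $\Delta h=\Phi(h\otimes1)$. Hence

$$v_zv_u=c(z,u)\,\varepsilon(v_{z\,a(u)^{-1}})\,v_{u\circ z},\qquad
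\Delta v_z=\sum_u\lambda_u\,c(z,u)\,v_{z\,a(u)^{-1}}\otimes v_{u\circ z}.\tag{19}$$

For $z=(\beta\alpha,\xi)$, the map $u\mapsto u\circ z$ is bijective and sends $(\alpha,\xi)$ to $z$. So $v_z\cdot1=v_z$ implies

$$\lambda_u\,\varepsilon(v_{z\,a(u)^{-1}})\ne0\iff u=(\alpha,\xi).\tag{20}$$

In particular, all $\lambda_{(\alpha,\xi)}$ and all $\varepsilon(v_{(\beta,\xi)})$ are nonzero.

If $\lambda_u\ne0$, apply (20) to $z=(a(u),\xi)$. It gives $u=(a(u),\xi)$ for every $\xi\in X$. Thus $|X|=1$, and $\lambda$ has support $A\subseteq G$. Taking $u=1$ in (20) shows that $g\mapsto\varepsilon(v_g)$ has support $B$. Now (19) becomes

$$\begin{aligned}
v_{\beta,\alpha'}v_{\beta',\alpha}&=\delta_{\alpha',\beta'\triangleright\alpha}\,\sigma_\alpha(\beta,\beta')\,v_{\beta\beta',\alpha},\\
\Delta v_{\beta,\alpha}&=\sum_{\alpha_1\alpha_2=\alpha}\tau_\beta(\alpha_1,\alpha_2)\,v_{\beta,\alpha_1}\otimes v_{\beta\triangleleft\alpha_1,\alpha_2},
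\end{aligned}\tag{21}$$

for certain nonzero scalars $\sigma$ and $\tau$.

**Part 1.** For a set-theoretic basis, $c=1$. Equation (18), with $\eta=\varepsilon$, $z=\beta$ and $u=1$, gives $\varepsilon(v_\beta)=\varepsilon(v_1)$ for all $\beta\in B$. Divide the whole basis by this constant, which preserves $c=1$. Then $v_z\cdot1=v_z$ gives $\lambda_\alpha=1$ for all $\alpha\in A$. By (19), $\sigma=\tau=1$, so $H=H(G,A,B)$.

The converse was checked in §5.1. All structure constants of $H(G,A,B)$ are $0$ or $1$, which proves the conjecture.

**Part 2.** In a positive basis, both $\Phi$ and $\Phi^{-1}$ have nonnegative matrices. Let $e$ be a basis tensor and write $\Phi e=\sum t_ie_i$, with distinct basis tensors $e_i$ and all $t_i>0$. There is no cancellation in $e=\sum t_i\Phi^{-1}e_i$, so each $\Phi^{-1}e_i$ is a multiple of $e$. Hence there is only one term. Thus $\Phi$ is monomial, and (21) holds with $\sigma,\tau>0$.

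Coassociativity says
$$\tau_\beta(\alpha_1\alpha_2,\alpha_3)\,\tau_\beta(\alpha_1,\alpha_2)=\tau_\beta(\alpha_1,\alpha_2\alpha_3)\,\tau_{\beta\triangleleft\alpha_1}(\alpha_2,\alpha_3).$$
Let $t(\beta,\alpha)$ be the geometric mean of $\tau_\beta(\alpha,\alpha')$ over $\alpha'$ in the finite group $A$. Taking geometric means over $\alpha_3$ gives
$$t(\beta,\alpha_1\alpha_2)\,\tau_\beta(\alpha_1,\alpha_2)=t(\beta,\alpha_1)\,t(\beta\triangleleft\alpha_1,\alpha_2).$$
After replacing $v_{\beta,\alpha}$ by $t(\beta,\alpha)v_{\beta,\alpha}$, we may therefore assume $\tau=1$.

Multiplicativity of $\Delta$ and associativity now read
$$\sigma_{\alpha_1\alpha_2}(\beta,\beta')=\sigma_{\alpha_1}(\beta,\beta')\,\sigma_{\alpha_2}\bigl(\beta\triangleleft(\beta'\triangleright\alpha_1),\ \beta'\triangleleft\alpha_1\bigr),$$
$$\sigma_{\beta_3\triangleright\alpha}(\beta_1,\beta_2)\,\sigma_\alpha(\beta_1\beta_2,\beta_3)=\sigma_\alpha(\beta_2,\beta_3)\,\sigma_\alpha(\beta_1,\beta_2\beta_3).$$
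Let $\omega$ be the geometric mean of the functions $\sigma_\alpha$. Taking geometric means over $\alpha_2$ in the first identity gives (4). Doing so over $\alpha$ in the second shows that $\omega$ is a 2-cocycle. Dividing by $\omega(1,1)$ normalizes it without changing (4). So $H=H_\omega(G,A,B)$.

Conversely, $\pi(v_{\beta,\alpha})=\delta_{\alpha,1}\beta$ defines a Hopf algebra map $H(G,A,B)\to kB$, and
$$(\pi\otimes\mathrm{id}\otimes\pi)\Delta^{(2)}v_{\beta,\alpha}=\beta\otimes v_{\beta,\alpha}\otimes(\beta\triangleleft\alpha).$$
Hence $H_\omega(G,A,B)$ is the cocycle twist [Do] of $H(G,A,B)$ by $\omega\circ(\pi\otimes\pi)$, and is a Hopf algebra. Its antipode sends $v_g$, for $g=\beta\alpha$, to
$$\frac{\omega(\beta,\beta^{-1})}{\omega\bigl(\beta\triangleleft\alpha,(\beta\triangleleft\alpha)^{-1}\bigr)}\;v_{g^{-1}}.$$
So the basis is positive. ∎

If $B$ is finite, then $\omega$ is a coboundary and can be removed by rescaling. This recovers the theorem of [LYZ].

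## 6. Sharpness

**Not every solution comes from a multiplier Hopf algebra.** The five-term map restricts to a well-known solution on the real interval $(0,1)$. Its semigroup is $(0,1)$ under multiplication, which has no idempotent. By Theorem B it comes from no multiplier Hopf algebra, so the expectation in [CJ] fails. A related operator-algebraic phenomenon appears in [BSV, Remark 4.5].

**Proposition 3.2 fails for sets.** Define an *$n$-configuration* to be a sequence of real numbers $p_0<\dots<p_n$ together with a subset of
$$\bigcup_{1\le i<j\le n}[p_{i-1},p_i)\times[p_{j-1},p_j),$$
taken up to increasing affine maps of $\mathbb R$. Let $S$ be the set of 2-configurations. An $n$-configuration restricts to an element $x_{ijl}\in S$ for each $i<j<l$.

Fix a triangulation of the polygon with vertices $0,\dots,n$. The rectangles $[p_i,p_j)\times[p_j,p_l)$ of its triangles partition the displayed union. The side ratios of these rectangles freely determine the points up to an affine map. So each triangulation identifies the set of $n$-configurations with $S^{n-1}$.

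The cases $n=3$ and $n=4$ show that $s(x_{012},x_{023})=(x_{013},x_{123})$ is a solution. No $\theta_x$ is injective, because neither $x_{012}$ nor $x_{123}$ records the rectangle $[p_0,p_1)\times[p_2,p_3)$.

**The converse of the Colazzo–Janssens conjecture is false.** Let $G=\mathbb Z^2\rtimes C_2$, where $A=C_2$ exchanges the coordinates of $B=\mathbb Z^2$. Take $\omega((m,n),(m',n'))=q^{mn'}$ with $q>0$ transcendental. Then $H_\omega$ is a form of the quantum double torus of [HM]. As a complex algebra,
$$H_\omega\cong\mathbb C[\mathbb Z^2]\times\mathbb C\langle U^{\pm1},W^{\pm1}\rangle/(UW-q^2WU).$$
The units of the second factor are the nonzero scalar multiples of monomials. So the eigenvalues of commutators of units of $H_\omega$ form the set $q^{2\mathbb Z}$. If $H_\omega$ had a basis with rational structure constants, this set would be stable under $\mathrm{Aut}(\mathbb C)$, and it is not. By Theorem C, $H_\omega$ has a positive basis but no set-theoretic basis.

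**Theorem C(2) needs roots of positive numbers.** Consider the group scheme over $\mathbb Q$ whose points are the pairs $(i,t)$ with $i\in\{0,1\}$ and $t^2=2^i$. Its multiplication is
$$(i,t)(j,t')=(i+j\bmod2,\ tt'/2^{ij}).$$
Its Hopf algebra is $\mathbb Q[t]/(t^2-1)\times\mathbb Q[t]/(t^2-2)$, and the elements $1,t$ of the two factors form a positive basis. A four-dimensional bicrossed product over $\mathbb Q$ is isomorphic as an algebra to $\mathbb Q^4$ or $\mathbb Q^2\times\mathbb Q(\sqrt{-1})$, so this Hopf algebra is not one. Thus the implication from positive bases to bicrossed products in [CJ, Corollary 5.5] needs a hypothesis on the field.
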